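# THE SUBSPACE PROBLEM FOR RADIAL WEIGHTS, AND COUNTEREXAMPLES ON EVERY OPEN SET

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification: primary 46E10, secondary 46A13, 30H99.*

This article settles the subspace problem of Bierstedt, Meise and Summers [BMS] for radial weights on the disc, on the plane and, more generally, on a ball of $\mathbb C^N$ or on $\mathbb C^N$. We prove that a weighted inductive limit of Banach spaces of holomorphic functions is a topological subspace of its continuous counterpart exactly when one explicit condition on the norms of the monomials holds (Theorem 3). The weights only have to decay fast enough to admit the polynomials. The condition is the same for $O$-growth and for $o$-growth, and it leads to a characterization of projective description (Theorem 4). It holds for every regularly decreasing sequence of logarithmically convex weights (Theorem 5). In the other direction, every non-trivial radial sequence outside the compactness theorem of [BMS] becomes a counterexample after multiplication by a single weight. The same construction gives counterexamples, for both types of growth, on every non-empty open subset of $\mathbb C^N$ (Theorem 7 and Corollary 8). The main step is the construction of Taylor multipliers which split a holomorphic function among the steps of the inductive limit, with constants independent of the weights.

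The problem comes from the wish to describe an inductive limit topology by weighted sup-seminorms; see the survey [Bi]. It was shown in [BMS] that this is possible when the weights satisfy the compactness condition (S). Bonet and Taskinen [BT1] gave the first negative answer to the subspace problem, with non-radial weights satisfying condition (M) on an open subset of $\mathbb C^2$. Later they found a regularly decreasing example, again in $\mathbb C^2$ [BT2]. Further examples in which projective description fails are due to Bonet and Melikhov [BMe] and to Bonet and Vogt [BV], and we do not claim that this failure on general domains is new in itself. These examples concern $O$-growth. To our knowledge, no counterexample for inductive limits of Banach spaces with $o$-growth was known, nor any counterexample to the subspace problem with radial weights. Positive results beyond (S) were obtained for special classes of radial weights on the disc. Bierstedt and Bonet [BiBo2] treated normal weights, in work related to [MST], and Bonet, Engliš and Taskinen [BET] treated weights of logarithmic decay (see also [W1]). The restriction to such classes came from the lack of a general method to decompose holomorphic functions; cf. the introduction of [W2]. Proposition 2 supplies such a method for radial weights.

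## 1. Notation and preliminaries.

A *weight* on an open set $G\subset\mathbb C^N$ is a strictly positive continuous function. For $v\ge0$ we write $p_v(f)=\sup_G v|f|$. If $v$ is a weight, $Cv(G)$ is the Banach space of continuous functions with $p_v(f)<\infty$, and $Cv_0(G)$ is the subspace on which $v|f|$ vanishes at infinity. Their subspaces of holomorphic functions are $Hv(G)$ and $Hv_0(G)$. For a decreasing sequence $V=(v_k)_{k\ge1}$ of weights we put
$$\mathcal VC(G)=\operatorname{ind}_kCv_k(G),\qquad \mathcal V_0C(G)=\operatorname{ind}_kC(v_k)_0(G),$$
and we define $\mathcal VH(G)$ and $\mathcal V_0H(G)$ in the same way.

Let $\overline V$ be the set of weights which are dominated by a multiple of each $v_k$. The projective hulls $C\overline V(G)$ and $H\overline V(G)$ consist of the continuous, respectively holomorphic, functions for which all the seminorms $p_{\overline v}$, $\overline v\in\overline V$, are finite, and they carry the topology given by these seminorms. By [BMS], $H\overline V(G)$ and $\mathcal VH(G)$ coincide as sets and have the same bounded sets, each of which is bounded in some $Hv_k(G)$. Moreover, $\mathcal V_0C(G)$ is a topological subspace of $C\overline V(G)$. None of these spaces changes if $V$ is replaced by a subsequence.

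We use the following properties of $V$, also for weights on $[0,\infty)$.

* $V$ is *stationary* if there is $k$ such that $\inf v_l/v_k>0$ for all $l$.
* $V$ satisfies (S) if for each $k$ there is $l$ such that $v_l/v_k$ vanishes at infinity.
* $V$ is *regularly decreasing* if for each $k$ there is $l>k$ such that for all $m\ge l$ and $a>0$ there is $b>0$ with $v_m(z)\ge bv_k(z)$ whenever $v_l(z)\ge av_k(z)$.
* $V$ satisfies (M) if for each $k$ and each set $Y$ which is not relatively compact there is $l>k$ with $\inf_Yv_l/v_k=0$.

Under (S), $\mathcal V_0H(G)=\mathcal VH(G)=H\overline V(G)$ holds topologically [BMS]. If $V$ is regularly decreasing or satisfies (M), then $\mathcal VC(G)=C\overline V(G)$ holds topologically. Under (M), $C\overline V(G)$ induces the compact open topology on its bounded subsets. For these facts see [BMS] and [BM].

Until Section 4, the letters $\beta,\delta,\varepsilon$ denote sequences of strictly positive numbers. We write
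$$v_\varepsilon=\inf_k v_k/\varepsilon_k,\qquad \varepsilon^*=(2^{-k}\varepsilon_k)_k .$$
Every member of $\overline V$ is dominated by some $v_\varepsilon$. By decreasing $\varepsilon$ we can arrange that $v_k/\varepsilon_k\ge v_1/\varepsilon_1$ on the $k$-th set of a compact exhaustion of $G$. The infimum is then locally a finite minimum, so that $v_\varepsilon\in\overline V$. Hence the seminorms $p_{v_\varepsilon}$ define the topology of $H\overline V(G)$.

If $E$ is the inductive limit of Banach spaces with closed unit balls $B_k$, the sets
$$U_\varepsilon(E)=\bigcup_{L}\ \sum_{k\le L}\varepsilon_kB_k$$
form a basis of $0$-neighbourhoods. We need two simple observations.

(A) *If $f\in U_{\varepsilon^*}(\mathcal VC(G))$, then $p_w(f)\le1$ for $w=\min_{k\le K}v_k/\varepsilon_k$ and some $K$. If $f\in U_{\varepsilon^*}(\mathcal V_0C(G))$, we can also require $f\in Cw_0(G)$.*

(B) *If $f\in C(v_1)_0(G)$ and $p_{v_\varepsilon}(f)<1$, then $f\in U_\varepsilon(\mathcal V_0C(G))\subset U_\varepsilon(\mathcal VC(G))$.*

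The first is immediate. For the second, the open sets $\{v_k|f|<\varepsilon_k\}$ cover $G$, and the first of them has compact complement. So those with $k\le L$ cover $G$ for some $L$. Now decompose $f$ by the partition of unity $(\varepsilon_k/v_k)\big/\sum_{l\le L}\varepsilon_l/v_l$, $k\le L$.

We call $V$ a *counterexample* if all three of the following statements hold: $\mathcal VH(G)$ is not a topological subspace of $\mathcal VC(G)$; $\mathcal V_0H(G)$ is not a topological subspace of $\mathcal V_0C(G)$; and $H\overline V(G)$ is not a (DF)-space.

**Lemma 1.** *Let $F_j\in H(v_1)_0(G)$, and let $\gamma_j$ be linear functionals on $H(G)$, continuous for the compact open topology, with $\gamma_j(F_j)=1$. Let $m_k(j)>0$ satisfy $m_k(j)|\gamma_j(f)|\le p_{v_k}(f)$ for all $f\in Hv_k(G)$. Assume that there is $\delta$ such that for every $\varepsilon$ there is $j$ with*
$$\inf_k m_k(j)/\delta_k>p_{v_\varepsilon}(F_j).$$
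*Then $V$ is a counterexample.*

Proof. Put $q(f)=\sup_j\big(\inf_km_k(j)/\delta_k\big)|\gamma_j(f)|$. Since $q\le p_{v_k}/\delta_k$ on $Hv_k(G)$, the seminorm $q$ is continuous on $\mathcal VH(G)$ and on $\mathcal V_0H(G)$. For every $\varepsilon$, a multiple $g$ of some $F_j$ satisfies $p_{v_\varepsilon}(g)<1<q(g)$. Thus $q$ is not continuous on $H\overline V(G)$. By (B), it is not continuous for the topologies induced by $\mathcal VC(G)$ and $\mathcal V_0C(G)$ either. Finally, in $H\overline V(G)$ the set $\{q\le1\}$ is a bornivorous intersection of countably many closed absolutely convex $0$-neighbourhoods, and it is not a $0$-neighbourhood. This cannot happen in a (DF)-space. $\square$

## 2. Main construction.

In this section and the next, $\|\cdot\|$ is any norm on $\mathbb C^N$, $R\in\{1,\infty\}$, and $G=\{z:\|z\|<R\}$. A function on $G$ is *radial* if it depends only on $r=\|z\|$, and we then regard it as a function on $[0,R)$. A radial weight $w$ is *admissible* if $r^xw(r)\to0$ as $r\to R$ for every $x\ge0$. This means that $Hw_0(G)$ contains the polynomials, which are then dense in it [BBG].

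For a radial function $w\ge0$ and $x\geq 0$ we put
$$\mu_w(x)=\sup_{0\le r<R}r^xw(r),$$
where $0^0=1$. For a decreasing sequence $V$ of admissible weights we write $\lambda_k=\mu_{v_k}$. If $f=\sum P_n$ is the homogeneous expansion of $f\in H(G)$ and $\chi$ is a bounded sequence on $\mathbb N_0$, we write $\chi*f=\sum\chi(n)P_n$.

The next result says that if each monomial of the unit ball of $Hw(G)$ is small in some step of the inductive limit, then every function in that ball is a sum of small terms. Cutting a Taylor series into blocks adapted to a radial weight is a method of Lusky [L], and distributing blocks among the steps goes back to [BiBo2]. Polygonal approximations like the one in Step 1 appear in [AD]. What is added here is the subdivision in Step 3, which lets one system of blocks serve for all the weights $v_k$, however different they are.

**Proposition 2.** *There is an absolute constant $C\ge1$ with the following property. Let $w$ be an admissible weight, let $V$ be a decreasing sequence of admissible weights, and let $0<\delta_k\le1$. Suppose that for each $n\in\mathbb N_0$ an index $k(n)$ is given such that*
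$$\lambda_{k(n)}(n)\le\delta_{k(n)}\,\mu_w(n).\tag{1}$$
*Then there are sequences $\chi_k:\mathbb N_0\to[0,1]$ with $\sum_k\chi_k=1$, and with $\chi_k=0$ unless $k$ is one of the $k(n)$, such that*
$$p_{v_k}(\chi_k*f)\le C\,\delta_k^{1/8}\,p_w(f)\qquad(f\in Hw(G)).\tag{2}$$
*If $f\in Hw_0(G)$, then $\chi_k*f\in H(v_k)_0(G)$.*

Proof. The last assertion follows from (2) and the density of the polynomials. The sequences $\chi_k$ will not depend on $f$, so by restriction to complex lines through $0$ it suffices to treat $N=1$. We assume $p_w(f)=1$ and write $M(g,r)=\max_{|z|=r}|g(z)|$. The constants $C_1,C_2$ below are absolute.

If $m$ is a Schwartz function on $\mathbb R$, then $m(s)=\int\kappa(y)e^{isy}dy$ with $\kappa\in L^1(\mathbb R)$. Hence, for all real $a,b$ and every absolutely summable sequence $(y_n)$,
$$\max_\theta\Big|\sum m(an+b)\,y_ne^{in\theta}\Big|\le\|\kappa\|_1\max_\theta\Big|\sum y_ne^{in\theta}\Big|.\tag{3}$$

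*Step 1: a polygon.* The function $\psi=\log\mu_w$ is convex and continuous on $[0,\infty)$, and $\psi(x)/x\to\log R$ as $x\to\infty$. If $R=1$, it is non-increasing and tends to $-\infty$.

For $0\le a<b$ let $D(a,b)$ be the largest vertical distance on $[a,b]$ between $\psi$ and its chord. It is continuous in $b$ and tends to $0$ as $b\to a$. For $a<y<b$ we have
$$D(a,b)\ge\psi(a)-\psi(y)+(y-a)\frac{\psi(b)-\psi(a)}{b-a},$$
and it follows that $D(a,b)\to\infty$ as $b\to\infty$, for both values of $R$. We can therefore choose real numbers $0=x_0<x_1<\dots$ with $D(x_j,x_{j+1})=1$. They tend to infinity, since $\psi$ is uniformly continuous on compact intervals.

We call $[x_j,x_{j+1}]$ the $j$-th *block*. Let $d_j$ be its length and let $\ell_j(x)=c_j+t_jx$ be the chord of $\psi$ over it. The convex polygon $\Psi=\max_j\ell_j$ equals $\ell_j$ on the $j$-th block, and
$$\ell_j-1\le\psi\le\Psi\quad\text{on }[0,\infty).\tag{4}$$
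For $j\ge1$ choose points $y'$ and $y$ in the blocks $j-1$ and $j$ at which $\Psi-\psi=1$. The slope of $\psi$ between $y'$ and $x_j$ is $t_{j-1}+1/(x_j-y')$. The slope between $x_j$ and $y$ is $t_j-1/(y-x_j)$. By convexity,
$$\tau_j:=t_j-t_{j-1}\ge\frac1{d_{j-1}}+\frac1{d_j}.\tag{5}$$
So the $t_j$ increase strictly. They are smaller than $\log R$, and they tend to $\log R$ because $\psi\le\Psi$.

*Step 2: a decomposition along the blocks.* For $g=\sum g_nz^n\in H(G)$ put
$$|g|_j=e^{c_j}M(g,e^{t_j})=\max_\theta\Big|\sum g_ne^{\ell_j(n)}e^{in\theta}\Big|.$$
By the three circles theorem, $A(t)=\log M(f,e^t)$ is convex and non-decreasing. So there is $x\ge0$ with $A(t)\ge A(t_j)+x(t-t_j)$ for all $t<\log R$. Since $w(e^t)e^{A(t)}\le1$, we get $\psi(x)\le xt_j-A(t_j)$. By (4), $A(t_j)+c_j\le1$, that is,
$$|f|_j\le e\qquad\text{for all }j.$$

Fix a smooth function $\eta:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define
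$$\eta_0=0,\qquad\eta_j(n)=\eta(\tau_j(n-x_j))\quad(j\ge1),\qquad\pi_j=\eta_{j+1}-\eta_j.$$
By (5), $x_j+1/\tau_j<x_{j+1}$. Hence $\pi_j\ge0$, $\sum_j\pi_j=1$, and $\pi_j$ is supported in
$$I_j=[x_j,\;x_{j+1}+1/\tau_{j+1}]\subset[x_j,x_{j+2}).$$
Since $\ell_{j+1}(x)-\ell_j(x)=\tau_{j+1}(x-x_{j+1})$, we have
$$\ell_j\le\Psi\le\ell_j+1\quad\text{on }I_j.\tag{6}$$

The functions $\eta(s)e^s$ and $(1-\eta(s))e^{-s}$ are Schwartz functions. Applying (3) to the first, with $s=\tau_j(n-x_j)$, we bound $|\eta_j*f|_j$ by a constant times $|f|_{j-1}$, for $j\geq1$. Applying it to the second, with $s=\tau_{j+1}(n-x_{j+1})$, we bound $|(1-\eta_{j+1})*f|_j$ by a constant times $|f|_{j+1}$. As $\pi_j=1-\eta_j-(1-\eta_{j+1})$, we obtain
$$|\pi_j*f|_j\le C_1.\tag{7}$$

*Step 3: distribution of one block among the weights.* We construct sequences $\chi_{j,k}\ge0$ with $\sum_k\chi_{j,k}=\pi_j$ such that
$$|\chi_{j,k}*f|_j\le C_2,\tag{8}$$
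$$\lambda_k(n)\le e^{\ell_j(n)+1}\,\delta_k^{1/8}\quad\text{whenever }\chi_{j,k}(n)\ne0.\tag{9}$$
We may assume that $I_j$ contains integers. Let $n'$ and $n''$ be the smallest and the largest of them.

The functions $u_k=\log\lambda_k-\ell_j-1$ are convex and decrease with $k$. By (1), (4) and (6),
$$u_{k(n)}(n)\le\log\delta_{k(n)}\le0\qquad(n'\le n\le n'').$$
Let $J\subset[n',n'']$ be an interval with integer endpoints, possibly a single point. Define its *label* as $\kappa=\max\{k(n):n\in J\cap\mathbb Z\}$. Then $u_\kappa\le0$ at both endpoints of $J$, and $u_\kappa\le\log\delta_\kappa$ at some point of $J$. Convexity gives
$$u_\kappa(x)\le\tfrac18\log\delta_\kappa\quad\text{if }x\in J\text{ has distance at least }|J|/8\text{ from both endpoints.}\tag{10}$$

We now form a partition of unity on the integers of $[n',n'']$ and attach an interval to each of its members. Let $\sigma(s)=\eta(2|s|-1)$. This smooth function equals $1$ for $|s|\le1/2$ and $0$ for $|s|\ge1$.

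If $n''-n'\le1$, we take the indicator functions $\sigma(\cdot-n)$ of the points $n$, with intervals $\{n\}$. Otherwise let $i_*\ge0$ be the largest integer with $2^{i_*+1}\le n''-n'$. Put $\sigma_{-1}=0$ and $\sigma_i(n)=\sigma(2^{-i}(n-n'))$ for $i\ge0$. We take three kinds of members.

* The left members are $\sigma_i-\sigma_{i-1}$, $0\le i\le i_*$. Their intervals are $J_0=\{n'\}$ and $J_i=[n',n'+2^{i+1}]$ for $i\ge1$. For $i\ge1$ the member is supported where $2^{i-2}<n-n'<2^i$.
* The right members and their intervals are obtained from the left ones by the reflection $n\mapsto n'+n''-n$.
* The middle member is $1-\sigma_{i_*}(n)-\sigma_{i_*}(n'+n''-n)$, with interval $[n',n'']$. The two subtracted terms have disjoint supports. The middle member vanishes within distance $2^{i_*-1}$ of the endpoints, and $2^{i_*-1}>(n''-n')/8$.

All members are non-negative, and (10) applies to the interval of a member at every point of its support. Let $\rho_k$ be the sum of the members whose interval has label $k$, and put $\chi_{j,k}=\rho_k\pi_j$. Then (9) follows from (10).

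The intervals $J_i$ increase with $i$, so their labels are non-decreasing. The left members with a given label are therefore consecutive, and their sum telescopes. The same holds on the right. Thus $\rho_k$ is a sum, with signs, of at most seven functions of the form $1$ or $\sigma(an+b)$. Now (8) follows from (3) and (7).

*Step 4: summation.* Put $\chi_k=\sum_j\chi_{j,k}$. Fix $k$ and $t<\log R$, and let $h(x)=xt-\Psi(x)$. Consider those $j$ for which the polynomial $Q_j=\chi_{j,k}*f$ is not zero. Let $n_j\in I_j$ be its degree if $t\ge t_j$, and its order of vanishing at $0$ if $t<t_j$. The maximum principle, (8) and (6) give
$$M(Q_j,e^t)\le e^{n_jt-\ell_j(n_j)}|Q_j|_j\le C_2\,e^{h(n_j)+1}.\tag{11}$$
By (9) and (6),
$$v_k(e^t)\,e^{h(n_j)}\le\lambda_k(n_j)\,e^{-\ell_j(n_j)}\le e\,\delta_k^{1/8}.$$
In other words, $h(n_j)\le H$, where $H$ is defined by $v_k(e^t)e^H=e\,\delta_k^{1/8}$.

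Let $j_0$ be the first index with $t_{j_0}\ge t$. The function $h$ is monotone on $[0,x_{j_0}]$ and on $[x_{j_0},\infty)$. Its variation on the $j$-th block is $|t-t_j|d_j$, which by (5) is at least $1$ unless $j\in\{j_0-1,j_0\}$.

Consequently, for each $m\in\mathbb N_0$, the set $\{H-m-1<h\le H-m\}$ is a union of at most two intervals, each containing at most one whole block. Each of these intervals meets at most three blocks, hence at most four of the $I_j$. So the set contains $n_j$ for at most eight values of $j$. By (11),
$$v_k(e^t)\sum_jM(Q_j,e^t)\le8\,C_2\,e^2\,\delta_k^{1/8}\sum_{m\ge0}e^{-m}.$$
Since $\sum_jQ_j=\chi_k*f$, this proves (2). $\square$

## 3. The subspace problem for radial weights.

Throughout this section $V$ is a decreasing sequence of admissible weights on $G=\{\|z\|<R\}$. We write $\lambda_\delta=\inf_k\lambda_k/\delta_k$ and introduce the condition

**(T)** *for every $\delta$ there is $\varepsilon$ such that $\lambda_\delta(n)\le\mu_{v_\varepsilon}(n)$ for all $n\in\mathbb N_0$.*

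Written out, the inequality is
$$\inf_k\ \sup_{r}\ \frac{r^nv_k(r)}{\delta_k}\ \le\ \sup_r\ \inf_k\ \frac{r^nv_k(r)}{\varepsilon_k}.$$
It remains true if $\varepsilon$ is decreased. So we may take the $\varepsilon_k$ rational, and we may assume that $v_\varepsilon$ is an admissible weight.

Fix a unit vector $z_*$ and a linear form $\xi$ of norm one with $\xi(z_*)=1$. Let $\gamma_n(f)$ be the $n$-th Taylor coefficient of $\zeta\mapsto f(\zeta z_*)$. Then $\gamma_n(\xi^n)=1$, and $p_v(\xi^n)=\mu_v(n)$ for radial $v$. Cauchy's inequality gives
$$\lambda_k(n)|\gamma_n(f)|\le p_{v_k}(f).\tag{12}$$

**Theorem 3.** *The following are equivalent.*

(i) *$\mathcal VH(G)$ is a topological subspace of $\mathcal VC(G)$.*

(ii) *$\mathcal V_0H(G)$ is a topological subspace of $\mathcal V_0C(G)$, or equivalently of $H\overline V(G)$.*

(iii) *$H\overline V(G)$ is a (DF)-space.*

(iv) *$V$ satisfies* (T).

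Proof. If (T) fails, Lemma 1 applies to $\xi^n$ and $\gamma_n$ by (12), so (i), (ii) and (iii) all fail. Assume from now on that (T) holds.

We first prove (i) and (ii). Given $\beta$, choose $\delta_k\le1$ with $C\delta_k^{1/8}\le\beta_k$. Consider the countably many weights of the form $w=\min_{k\le K}v_k/\varepsilon_k$ with $K\in\mathbb N$ and rational $\varepsilon_k>0$. Call such a weight *bad* if for every $L$ there is $n$ with
$$\min_{k\le L}\lambda_k(n)/\delta_k>\mu_w(n).$$
We claim that there is a rational sequence $\varepsilon$ for which none of the weights $\min_{k\le K}v_k/\varepsilon_k$, $K\in\mathbb N$, is bad.

We may assume that bad weights exist. List them as $w_1,w_2,\dots$, allowing repetitions, and choose $n_m$ with $\min_{k\le m}\lambda_k(n_m)/\delta_k>\mu_{w_m}(n_m)$. Next choose $\delta_k'\le\delta_k$ so that $\lambda_k(n_m)/\delta'_k\ge2\mu_{w_m}(n_m)$ for all $m<k$. Then $\lambda_{\delta'}(n_m)>\mu_{w_m}(n_m)$ for every $m$. Apply (T) to $\delta'$ to get a rational $\varepsilon$. No $w_m$ can dominate $v_\varepsilon$, and this proves the claim.

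Let $f\in\mathcal VH(G)\cap U_{\varepsilon^*}(\mathcal VC(G))$. By (A), $p_w(f)\le1$ for a weight $w=\min_{k\le K}v_k/\varepsilon_k$. As $w$ is not bad, (1) holds with a bounded function $k(n)$. Proposition 2 then writes $f$ as a finite sum $\sum_k\chi_k*f$ with $p_{v_k}(\chi_k*f)\le\beta_k$. Hence $f\in U_\beta(\mathcal VH(G))$, which proves (i).

If $f\in\mathcal V_0H(G)\cap U_{\varepsilon^*}(\mathcal V_0C(G))$, we may assume $f\in Hw_0(G)$, and the same decomposition shows $f\in U_\beta(\mathcal V_0H(G))$. This proves (ii).

We turn to (iii). Let $B_k$ be the closed unit ball of $Hv_k(G)$. The sets $kB_k$ form a fundamental sequence of bounded sets in $H\overline V(G)$. Let $W=\bigcap_mW_m$ be a bornivorous intersection of closed absolutely convex $0$-neighbourhoods. Choose $\overline v_m\in\overline V$ with $\{p_{\overline v_m}\le1\}\subset W_m$. Choose $\beta_k$ so small that $\beta_kB_k\subset2^{-k}W$ and $p_{\overline v_m}\le2^{-k}$ on $\beta_kB_k$ for all $m\le k$.

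Take $\delta$ as before and apply (T) to $\delta/2$. We obtain an admissible weight $w=v_\varepsilon$ for which (1) holds, with $k(n)$ now possibly unbounded. If $f\in H\overline V(G)$ and $p_w(f)\le1$, then $f=\sum_k\chi_k*f$ pointwise, with $\chi_k*f\in\beta_kB_k$. For each $m$, the sum of the terms with $k<m$ lies in $W$, and the remainder lies in $W_m$. Hence $f\in2W$, so $W$ is a $0$-neighbourhood. $\square$

To characterize projective description we use the sequence $\Lambda=(\lambda_k)_k$ of weights on $\mathbb N_0$. Let $k_\infty=\operatorname{ind}_k\ell_\infty(\lambda_k)$. Its projective hull $K_\infty$ is the same set with the seminorms $x\mapsto\sup_n\lambda_\delta(n)|x_n|$. The two topologies agree exactly when $\Lambda$ satisfies the condition (D) of Bierstedt and Meise; see [BM], [Ba] and [BiBo1].

**Theorem 4.** *The identity $\mathcal VH(G)=H\overline V(G)$ holds topologically if and only if $V$ satisfies* (T) *and $k_\infty=K_\infty$ holds topologically.*

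Proof. Assume the two conditions. Given $\beta$, choose $\delta_k\le1$ with $C\delta_k^{1/8}\le\beta_k$. There is $\delta'$ such that every $x\in k_\infty$ with $\sup_n\lambda_{\delta'}(n)|x_n|\le1$ belongs to $U_{\delta^*}(k_\infty)$. By (T) there is an admissible weight $v_\varepsilon$ with $\lambda_{\delta'}\le\mu_{v_\varepsilon}$ on $\mathbb N_0$.

Let $f\in\mathcal VH(G)$ with $p_{v_\varepsilon}(f)\le1$. For suitable $m$ and $a>0$, the weight $w=\max(v_\varepsilon,av_m)$ satisfies $p_w(f)\le1$. The sequence $x_n=1/\mu_w(n)$ lies in $\ell_\infty(\lambda_m)$, and $\lambda_{\delta'}(n)x_n\le1$ for all $n$. So $x\in U_{\delta^*}(k_\infty)$, and there is $L$ with
$$|x_n|\le\max_{k\le L}\delta_k/\lambda_k(n)\qquad\text{for all }n.\tag{13}$$
This is (1) with $k(n)\le L$. Proposition 2 gives $f\in U_\beta(\mathcal VH(G))$, and the topological identity follows.

Conversely, assume the identity. Then $H\overline V(G)$ is a (DF)-space, so (T) holds by Theorem 3. Given $\delta$, choose $\varepsilon$ such that $v_\varepsilon$ is a weight and every $f\in\mathcal VH(G)$ with $p_{v_\varepsilon}(f)\le2$ lies in $U_{\delta^*}(\mathcal VH(G))$. By (12), the sequence $(\gamma_n(f))_n$ of any such $f$ satisfies (13) for some $L$.

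Let $x\in k_\infty$ with $\sup_n\lambda_\varepsilon(n)|x_n|\le1$. It suffices to show that $x$ satisfies (13) for some $L$, since then $x\in U_\delta(k_\infty)$. If it does not, choose for each $L$ an index $n_L$ violating (13). As $\mu_{v_\varepsilon}\le\lambda_\varepsilon$, the preceding paragraph applies to each $f=x_n\xi^n$. So each $n$ occurs only finitely often among the $n_L$.

Choose $m$ and $a>0$ so that $w=\max(v_\varepsilon,av_m)$ satisfies $|x_n|\mu_w(n)\le1$ for all $n$. The functions $y_n(r)=|x_n|r^nw(r)$ are bounded by $1$, and each tends to $0$ as $r\to R$. They also tend to $0$ uniformly on compact subsets of $[0,R)$ as $n\to\infty$. We can therefore select an infinite set $A\subset\{n_L:L\in\mathbb N\}$ whose $i$-th element $n$ satisfies $y_n\le2^{-i}$ outside an interval, these intervals being pairwise disjoint.

Then $f=\sum_{n\in A}x_n\xi^n$ belongs to $Hv_m(G)$ and has $p_{v_\varepsilon}(f)\le2$. So the inequality in (13) holds, with a single $L$, for all $n\in A$. This contradicts the choice of the $n_L$. $\square$

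We now verify (T) for two classes of weights. A radial weight $v$ is *logarithmically convex* if $t\mapsto-\log v(e^t)$ is convex. In part (a) there is no restriction on how fast the weights decay. Part (b) covers the (LB)-spaces defined by the normal weights of [BiBo2] and by the logarithmic weights of [BET], and it needs no uniformity in $k$.

**Theorem 5.** (a) *If $V$ is regularly decreasing and all $v_k$ are logarithmically convex, then $V$ satisfies* (T)*, and $\mathcal VH(G)=H\overline V(G)$ holds topologically.*

(b) *Let $R=1$. If each $v_k$ is non-increasing and satisfies $v_k(r)\le A_kv_k((1+r)/2)$ for some constant $A_k$, then $V$ satisfies* (T).

Proof. (a) By Theorem 3, (T) is unaffected by passing to a subsequence. So we may assume that $l=k+1$ works in the definition of a regularly decreasing sequence. Put $\varphi_k(t)=-\log v_k(e^t)$. It suffices to consider $\delta_k=e^{-a_k}$ with $0\le a_1\le a_2\le\dots$.

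For $k<m$ there is a constant $M_{k,m}$ such that
$$\varphi_{k+1}(t)-\varphi_k(t)\le a_m\quad\Longrightarrow\quad\varphi_m(t)-\varphi_k(t)\le M_{k,m}.\tag{14}$$
Choose inductively $\alpha_m\ge a_{m+1}$ with $\alpha_m\ge\alpha_k+M_{k,m}$ for all $k<m$, and put $\varepsilon_k=e^{-\alpha_k}$.

Fix $n$ and a real number $c$ with $e^c<\lambda_\delta(n)$. We have to show that $\mu_{v_\varepsilon}(n)\ge e^c$. By logarithmic convexity and admissibility, the sets
$$S_k=\{r\in[0,R):r^nv_k(r)\ge\varepsilon_ke^c\}$$
are compact intervals. We need a point common to all of them, so it is enough to show that any two intersect.

The functions $u_k(t)=\varphi_k(t)-nt+c$ are convex and increase with $k$, and $e^t\in S_k$ means $u_k(t)\le\alpha_k$. By the choice of $c$ there are points $s_k$ with $u_k(s_k)<a_k$. Let $k<m$. If $u_k(s_m)\le\alpha_k$, then $e^{s_m}\in S_k\cap S_m$.

Otherwise, since $u_k(s_{k+1})<a_{k+1}\le\alpha_k$, there is $t$ between $s_{k+1}$ and $s_m$ with $u_k(t)=\alpha_k\ge0$. We have $u_{k+1}\le a_m$ at both $s_{k+1}$ and $s_m$, hence also at $t$. Now (14) gives $u_m(t)\le\alpha_k+M_{k,m}\le\alpha_m$. So $e^t\in S_k\cap S_m$, and (T) is proved.

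The topological identity follows from Theorem 3, because $\mathcal VC(G)=C\overline V(G)$.

(b) Put $r_n=n/(n+1)$, so that $r_n^n\ge1/e$. For $r\ge r_n$ we have $r^nv_k(r)\le v_k(r_n)$. For $r<r_n$ choose $i\ge1$ with $2^{i-1}<(n+1)(1-r)\le2^i$. Then $v_k(r)\le A_k^iv_k(r_n)$ and $r^n\le\exp(-2^{i-2})$. Hence $\lambda_k(n)\le A_k'v_k(r_n)$ with $A'_k$ independent of $n$. Taking $\varepsilon_k=\delta_k/(eA_k')$, we get $\lambda_\delta(n)\le r_n^nv_\varepsilon(r_n)$. $\square$

## 4. Counterexamples.

The properties listed in Section 1 depend only on the quotients $v_l/v_k$. They do not change if $V$ is replaced by $\omega V=(\omega v_k)_k$, where $\omega$ is a weight. The following lemma uses this freedom to prescribe, up to a bounded error, the weighted size of a sparse sequence of powers.

**Lemma 6.** *Let $u$ be a weight on an open set $G\subset\mathbb C^N$, and let $h:G\to[0,R)$ be continuous, where $0<R\le\infty$. Let $b_j\ge0$ be continuous functions on $G$ with non-empty compact supports $X_j$. Assume that $r_j=\min_{X_j}h>0$, that $\max_{X_j}h<r_{j+1}$, and that $r_j\to R$. Then there are integers $0<n_1<n_2<\dots$, constants $C_j>0$ and a weight $\omega$ such that the functions $H_j=C_jh^{n_j}$ satisfy*
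$$b_j\le\omega H_j\le b_j+3/u$$
*and each $u\omega H_j$ vanishes at infinity. If $G$ is a ball or $\mathbb C^N$ and $u,h,b_j$ are radial, then $\omega$ can be taken radial.*

Proof. We construct $H_j=a_j^{-1}(h/r_j)^{n_j}$ inductively. The quotient $b_j/H_j$, defined as $0$ outside $X_j$, is continuous and at most $a_jb_j$. First choose $a_j>0$ so small that $a_jub_jH_i\le2^{-j}$ for all $i<j$. Then choose $n_j>n_{j-1}$ so large that
$$uH_j\sum_{i<j}b_i/H_i\le1\ \text{ on }G,\qquad H_j\le2^{-j}\ \text{ on }\{h\le r_{j-1}\}.$$
For $j=1$ there is no condition. Every compact subset of $G$ lies in $\{h\le r_j\}$ for large $j$. So $\sum H_j$ is continuous and the family $(X_j)$ is locally finite.

Take a continuous $\theta:G\to(0,1]$ vanishing at infinity, radial in the radial case, and put
$$\omega=\frac{\theta}{u\,(1+\sum_iH_i)}+\sum_i\frac{b_i}{H_i}.$$
Then
$$0\le u(\omega H_j-b_j)\le\theta+\sum_{i\ne j}uH_jb_i/H_i\le3.$$
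The terms of the last series have compact support, and the series converges uniformly. Hence $u\omega H_j$ vanishes at infinity. $\square$

Part (a) of the next theorem shows that, among radial weights, the theorem of [BMS] cannot be improved by any condition on the quotients $v_l/v_k$, apart from the trivial stationary case.

**Theorem 7.** (a) *Let $V$ be a decreasing sequence of radial weights on $G=\{\|z\|<R\}$, $R\in\{1,\infty\}$. The following are equivalent.*

(i) *There is a radial weight $\omega$ such that $\omega V$ consists of admissible weights and is a counterexample.*

(ii) *$V$ is not stationary and does not satisfy* (S).

(b) *Let $G$ be any non-empty open subset of $\mathbb C^N$. Let $(u_k)$ be a decreasing sequence of weights on $[0,\infty)$ which is not stationary and does not satisfy* (S)*. Then there are a proper continuous map $d:G\to[0,\infty)$ and a weight $\omega$ such that $(\omega\cdot(u_k\circ d))_k$ is a counterexample.*

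Proof. In (a), (i) implies (ii) by [BMS] and the fact that stationary sequences define Banach spaces. For the converse, write the given weights as $u_k\circ d$, where $d(z)=\|z\|$ if $R=\infty$ and $d(z)=\|z\|/(1-\|z\|)$ if $R=1$. We can then treat (a) and (b) together.

Keep the name $u_0$ for the first weight of the given sequence $(u_k)$. After passing to a subsequence, we may assume that there are $c_k>0$ with
$$\limsup_{s\to\infty}\frac{u_k(s)}{u_1(s)}>c_k,\qquad\liminf_{s\to\infty}\frac{u_{k+1}(s)}{u_k(s)}=0\qquad(k\ge1).$$
Let $K(j)$, $j\geq1$, be a sequence in which every positive integer occurs infinitely often.

*Functions on the half-line.* Let $j\ge1$, $K=K(j)$, and let $s_j\ge0$ be given. Choose distinct points $y_0,\dots,y_j>s_j$ with
$$u_{K+1}(y_0)<j^{-2}u_K(y_0),\qquad u_l(y_l)>c_lu_1(y_l)\quad(1\le l\le j).$$
Take continuous functions $0\le\theta_l\le1$ with $\theta_l(y_l)=1$ and disjoint compact supports in $(s_j,\infty)$. We require that $u_{K+1}<j^{-2}u_K$ on the support of $\theta_0$. Put
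$$\beta_j=\frac{\theta_0}{j\,u_{K+1}}+\sum_{l=1}^j\frac{\theta_l}{u_1},\qquad m_k(j)=\max\beta_ju_k>0.$$
At every point of $[0,\infty)$,
$$\text{either}\quad\beta_ju_1\le1,\qquad\text{or}\quad\beta_ju_{K+1}\le1/j\ \text{ and }\ u_{K+1}\le u_1/j.\tag{15}$$
Moreover, $m_k(j)\ge j$ for $k\le K(j)$, and $m_k(j)\ge c_k$ for $k\le j$. Once all the $\beta_j$ are chosen, the numbers $\delta_k=\min(1,k^{-1}\inf_jm_k(j))$ are therefore positive, and
$$\inf_km_k(j)/\delta_k\ge\min(j,K(j)+1).\tag{16}$$

*The radial case.* Choose inductively $s_j\ge j$ to the right of the support of $\beta_{j-1}$. Apply Lemma 6 with $h=\|z\|$, $b_j=\beta_j\circ d$ and $u=u_0\circ d$. The weight $\omega u$ is admissible, because $n_j\to\infty$. With the notation of Section 3, put $F_j=C_j\xi^{n_j}$ and $\Gamma_j=\gamma_{n_j}/C_j$.

*The general case.* Let $h(z)=|z_1|$ and $R=\sup_Gh$. This supremum is not attained. So there are closed Euclidean balls $\Delta_j\subset G$, with centres $\zeta_j$ and radii $\rho_j>0$, such that
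$$0<\min_{\Delta_j}h,\qquad\max_{\Delta_j}h<\min_{\Delta_{j+1}}h,\qquad\min_{\Delta_j}h\to R.$$
They are disjoint and form a locally finite family in $G$. Take a proper continuous map $d':G\to[0,\infty)$ and let $s_j=\max_{\Delta_j}d'$. Choose $\beta_j$ as above, with support in an interval $(s_j,s_j')$, and define
$$d(z)=s_j'-(s_j'-s_j)\,|z-\zeta_j|/\rho_j\qquad(z\in\Delta_j).$$
Extend $d$ continuously to $G$ by Tietze's theorem, and replace it by $\max(d,d')$. This makes $d$ proper and does not change it on the balls.

Let $b_j=\beta_j\circ d$ on $\Delta_j$ and $b_j=0$ elsewhere. Apply Lemma 6 with $u=u_0\circ d$, and put $F_j=C_jz_1^{n_j}$ and $\Gamma_j(f)=f(\zeta_j)/F_j(\zeta_j)$.

*Conclusion in both cases.* Write now $v_k=\omega\cdot(u_k\circ d)$. We have $|F_j|\le H_j$, $F_j\in H(v_1)_0(G)$ and $\Gamma_j(F_j)=1$.

Let $\beta_j(s)>0$, and consider the sphere on which $d=s$, centred at $0$ in the radial case and at $\zeta_j$ in the general case. On this sphere $v_kH_j\ge\beta_j(s)u_k(s)$. Also, $|\Gamma_j(f)|$ is at most the maximum of $|f|/H_j$ on it. This follows from Cauchy's inequality in the radial case, and from the maximum principle for $f/F_j$ in the general case. Hence
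$$m_k(j)|\Gamma_j(f)|\le p_{v_k}(f).$$

By (15) and Lemma 6, at every point of $G$ either $v_1|F_j|\le4$ or $v_{K(j)+1}|F_j|\le4/j$. So for every positive sequence $\varepsilon$,
$$p_{v_\varepsilon}(F_j)\le4\max\Big(\frac1{\varepsilon_1},\ \frac1{j\,\varepsilon_{K(j)+1}}\Big).$$
Given $\varepsilon$, choose $K>4/\varepsilon_1$, and then $j>\max(K,\varepsilon_1/\varepsilon_{K+1})$ with $K(j)=K$. By (16),
$$\inf_km_k(j)/\delta_k\ge K+1>4/\varepsilon_1\ge p_{v_\varepsilon}(F_j).$$
Lemma 1 completes the proof. $\square$

**Corollary 8.** *On every non-empty open set $G\subset\mathbb C^N$ there is a counterexample which is regularly decreasing, and there is one which satisfies* (M)*. On the disc, on the plane, and on every set $\{\|z\|<R\}$ with $R\in\{1,\infty\}$, the weights can be taken radial and admissible.*

Proof. Let $B(s)=1+s\sin^2s$. This function takes every value $\ge1$ at arbitrarily large points. The sequence $u_k=B^{-k}$ is regularly decreasing, is not stationary, and does not satisfy (S).

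For (M) we use a continuous analogue of the Köthe–Grothendieck matrices (cf. [K], §31):
$$u_k(s)=B(s)^{-k}(1+s)^{-\max(k-B(s),\,0)}.$$
Let $Y\subset[0,\infty)$ be unbounded. If $B$ is unbounded on $Y$, then $\inf_Yu_{k+1}/u_k=0$. If $B\le M$ on $Y$ and $l\ge\max(k,M)+1$, then $u_l/u_k\le(1+s)^{-1}$ on $Y$. So (M) holds, and the sequence is not stationary. For $l>k$ we have $u_l/u_k=l^{k-l}$ wherever $B=l$, so (S) fails.

Being regularly decreasing and satisfying (M) are both preserved by composition with a proper map and by multiplication with a weight. Now apply Theorem 7. $\square$

In both examples $\mathcal VC(G)=C\overline V(G)$ holds topologically. In the second one, the bounded sets of $H\overline V(G)$ are relatively compact, while $\mathcal VH(G)$ is not a Montel space; this follows from Baernstein's open mapping lemma as in [BT1], Theorem 5. So all the conclusions of that theorem occur on every open set, together with the failure for $o$-growth.

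The regularly decreasing radial example shows that logarithmic convexity cannot be omitted from Theorem 5(a). Our last result shows that (M) cannot replace the other hypothesis of that theorem. In particular, the subspace problem has a negative answer even when all the functions $\log(1/v_k)$ are radial and plurisubharmonic.

**Proposition 9.** *On $G=\{\|z\|<R\}$, $R\in\{1,\infty\}$, there is a counterexample which satisfies* (M) *and consists of admissible, logarithmically convex weights.*

Proof. Take $t_1<t_2<\dots$ tending to $\log R$. Parametrize $[t_j,t_{j+1}]$ affinely and increasingly by $s\in[0,j+1]$, and put
$$g_k(t)=\max\big(ks,\ j(k-s)\big).$$
The values at the two ends are $jk$ and $(j+1)k$. So $g_k$ is continuous on $[t_1,\log R)$ and convex on each of these intervals. It is non-negative and increases with $k$.

Let $\Phi$ be continuous, zero for $t\le t_1$, and affine with slope $n_j\in\mathbb N$ on $[t_j,t_{j+1}]$. Let the $n_j$ increase so fast that $\Phi\to\infty$ and that $\Phi+g_k$ is convex and non-decreasing on $[t_k,\log R)$ for every $k$. This imposes only finitely many conditions on each $n_j$. Then
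$$v_k(e^t)=\exp\big(-(\Phi+g_k)(\max(t,t_k))\big)$$
defines a decreasing sequence of admissible, logarithmically convex weights.

To check (M), fix $k$ and consider a sequence of points with $j\to\infty$. Where $s\ge k+1$ we have $g_{k+1}-g_k=s$, which settles the case of unbounded parameters $s$. If $s\le M$ along the sequence and $l\ge\max(k,M)+1$, then $g_l-g_k\ge j-kM\to\infty$.

Choose $C_j$ so that $C_je^{n_jt}=e^{\Phi(t)}$ on $[t_j,t_{j+1}]$, and put $F_j=C_j\xi^{n_j}$. Since $\Phi$ is convex, $p_{v_1}(F_j)\le1$. As $n_j\to\infty$, it follows that $F_j\to0$ uniformly on compact sets. By (M), $p_{v_\varepsilon}(F_j)\to0$ for every $\varepsilon$.

On the other hand, evaluation at $s=k$ gives $p_{v_k}(F_j)\ge e^{-k^2}$ for $j\ge k$. So $\delta_k=\inf_jp_{v_k}(F_j)$ is positive, and $C_j\lambda_\delta(n_j)\ge1$ for all $j$. Since $C_j\mu_{v_\varepsilon}(n_j)=p_{v_\varepsilon}(F_j)\to0$, condition (T) fails. By Theorem 3, $V$ is a counterexample. $\square$
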